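\documentclass[12pt,a4paper]{amsproc}

\usepackage{amssymb}
\usepackage{amscd}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\Hi}{\mathscr H}
\newcommand{\Ki}{\mathscr K}
\newcommand{\Ti}{\mathscr T}
\newcommand{\LH}{\mathcal L(\mathscr H)}
\newcommand{\To}{\longrightarrow}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}

\begin{document}
\title[The Singular Numbers of Liftable Operators]{The Singular Numbers of the Operators that Lift to Every Twisted Hilbert Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an operator on a Hilbert space lifts to every twisted Hilbert space if and only if its singular numbers satisfy $\sup_n\sum_{n\leq j\leq 2^n}s_j^2\log(j+1)/j<\infty$. Hence these operators form a Banach ideal which contains the Macaev ideal, but not the operators with $s_j=1/\log(j+1)$. This settles the questions raised by Cabello S\'anchez and Garc\'ia.
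\end{abstract}

\maketitle

\section{The problem and its solution}

By a twisted Hilbert space one means an exact sequence of quasi Banach spaces
\begin{equation}\label{eq:ths}
\begin{CD}
0@>>> \Ki @>\imath>> \Ti @>\pi>> \Hi @>>> 0
\end{CD}
\end{equation}
whose two ends are Hilbert spaces. The middle space is always isomorphic to a Banach space \cite{k}, but the sequence need not split, as was discovered by Enflo, Lindenstrauss and Pisier \cite{elp} and, with a different construction, by Kalton and Peck \cite{kp}. Throughout, scalars are complex, Hilbert spaces are separable and $\Hi$ has infinite dimension.

\begin{definition}[\cite{cg}]
We call $f\in B(\Hi)$ liftable if, whatever the sequence (\ref{eq:ths}), one can write $f=\pi F$ for some operator $F:\Hi\To\Ti$. The set of liftable operators is denoted by $\LH$.
\end{definition}

Cabello S\'anchez and Garc\'ia proved that $\LH$ is an ideal of compact operators, that it coincides with the ideal of operators which extend from $\Ki$ to every $\Ti$, and that it contains the Schatten classes \cite[Lemma 1, Corollary 1, Proposition 1]{cg}. They also showed that the singular numbers of a liftable operator are $O(1/\log j)$, and that this condition characterizes the diagonal operators which lift through all centralizers on $\ell_2$ \cite[Proposition 2]{cg}. To our knowledge these are the best results available. The following questions are left open in \cite{cg}.
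\begin{itemize}
\item Are the operators in the Macaev ideal liftable?
\item Is the condition $s_j=O(1/\log j)$ sufficient?
\item Does liftability imply uniform liftability, and does $\LH$ carry a complete ideal norm?
\item Can liftability be tested on a single twisted Hilbert space?
\end{itemize}

We answer all of them by computing the ideal. To state the result we recall the language of quasilinear maps, for which we refer to \cite{kp} and \cite[Section 2]{cg}. If $\phi:X\To Y$ is a homogeneous map between normed spaces, put
$$
\|\phi\|=\sup_{\|x\|\leq1}\|\phi(x)\|,\quad
Q(\phi)=\sup_{x,y\neq 0}\frac{\|\phi(x+y)-\phi(x)-\phi(y)\|}{\|x\|+\|y\|},\quad
\delta(\phi)=\inf_L\|\phi-L\|,
$$
where $L$ runs over all linear maps, bounded or not. The map $\phi$ is quasilinear if $Q(\phi)<\infty$. In this case $Y\oplus_\phi X$ stands for $Y\times X$ with the quasinorm $\|(y,x)\|_\phi=\|y-\phi(x)\|+\|x\|$. Up to equivalence, the twisted Hilbert spaces are the spaces $\Ki\oplus_\phi\Hi$ with $\pi(y,x)=x$, and $f$ lifts to $\Ki\oplus_\phi\Hi$ exactly when $\delta(\phi\circ f)<\infty$. Following \cite{cg}, we call $f$ {\em uniformly liftable} if
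$$
\|f\|_{\mathcal L}=\|f\|+\sup\big\{\delta(\phi\circ f):\ \phi:\Hi\To\Hi,\ Q(\phi)\leq 1\big\}
$$
is finite.

Let $s(f)=(s_j(f))_{j\geq1}$ be the sequence of singular (that is, approximation) numbers of $f$. Given a nonincreasing sequence $s\geq0$, we write $s_\bullet$ for the diagonal operator $x\longmapsto sx$ on $\ell_2$, and we set
$$
[s]=\sup_{n\geq1}\Bigg(\sum_{j=n}^{2^n}s_j^2\,\frac{\log(j+1)}{j}\Bigg)^{1/2}.
$$
The notation $A\lesssim B$ means that $A\leq CB$ for an absolute constant $C$, and $A\asymp B$ means that $A\lesssim B\lesssim A$.

\begin{theorem}
There is a quasilinear map $\Theta:\ell_2\To\ell_2$ such that, for every $f\in B(\Hi)$, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is uniformly liftable.
\item[(b)] $f$ is liftable.
\item[(c)] The diagonal operator $s(f)_\bullet$ lifts to $\ell_2\oplus_\Theta\ell_2$.
\item[(d)] $[s(f)]<\infty$.
\end{itemize}
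Moreover, $\|f\|_{\mathcal L}\asymp[s(f)]$.
\end{theorem}

The range $n\leq j\leq 2^n$ has a simple explanation. A quasilinear map on $\ell_2^n$ can use exponentially many orthogonal directions in the target space, and essentially no more. This is enough for the obstructions coming from all dimensions between $n$ and $2^n$ to point the same way and add up (Section~\ref{sec:test}). Obstructions coming from dimensions which are much further apart are almost orthogonal (Section~\ref{sec:lift}). The four questions are dealt with in Section~\ref{sec:size}.

\section{Quasilinear maps in finite dimensions}

We rely on Kalton's theorem that Hilbert spaces are $K$-spaces \cite[Theorem 2.6 and Proposition 3.3]{k}: {\em there is an absolute constant $\kappa$ such that every scalar-valued quasilinear map $\phi$ on a Hilbert space admits a linear functional $\ell$ with $\|\phi-\ell\|\leq\kappa Q(\phi)$.} (The complex case follows from the real one by taking real parts.)

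Let $\phi:E\To\Ki$ be a quasilinear map between Hilbert spaces. Composing it with functionals of norm one we get
\begin{equation}\label{eq:zlin}
\Big\|\phi\Big(\sum_i x_i\Big)-\sum_i\phi(x_i)\Big\|\leq 2\kappa\, Q(\phi)\sum_i\|x_i\|
\end{equation}
for finite sums. Working coordinatewise we get
\begin{equation}\label{eq:range}
\delta(\phi)\leq\kappa\sqrt{\dim \Ki}\;Q(\phi).
\end{equation}
If $Q(\phi)\leq1$, then (\ref{eq:zlin}) gives $\|\sum_i z_i\|_\phi\leq(1+2\kappa)\sum_i\|z_i\|_\phi$. So the convex hull of the unit ball of $\Ki\oplus_\phi E$ defines a norm $|\cdot|$ such that
\begin{equation}\label{eq:env}
|z|\leq\|z\|_\phi\leq(1+2\kappa)|z|.
\end{equation}

By the usual volume estimate, the unit sphere of an $n$-dimensional complex Hilbert space has a $\frac12$-net with at most $25^n$ points. Nets control quasilinear maps much as they control linear ones:

\begin{lemma}\label{lem:net}
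Let $\psi:E\To\Ki$ be quasilinear, with $\dim E<\infty$, and let $\mathcal N$ be a $\frac12$-net of the unit sphere of $E$. Then $\|\psi\|\leq 2\sup_{y\in\mathcal N}\|\psi(y)\|+3Q(\psi)$.
\end{lemma}

\begin{proof}
Expanding in a basis and using (\ref{eq:zlin}) we see that $\|\psi\|<\infty$. If $\|x\|=1$ and $y\in\mathcal N$ satisfies $\|x-y\|\leq\frac12$, then $\|\psi(x)\|\leq\|\psi(y)\|+\frac12\|\psi\|+\frac32Q(\psi)$. Take the supremum over $x$.
\end{proof}

We claim no originality for the next lemma. It combines the logarithmic estimate of \cite{elp} with the Gaussian argument behind Maurey's extension theorem \cite{m} and a reduction to few vectors in the spirit of \cite{tj}. We prove it in full because we need a bound independent of the target space.

\begin{lemma}\label{lem:log}
If $E$ and $\Ki$ are Hilbert spaces and $\dim E=n$, then every quasilinear map $\phi:E\To\Ki$ satisfies $\delta(\phi)\lesssim Q(\phi)\log(n+1)$.
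\end{lemma}

\begin{proof}
We may assume $Q(\phi)\leq1$.

\smallskip
{\em Step 1.} Let $x_1,\dots,x_m\in E$ with $m\leq2^l$, let $\e_i$ be independent random signs, and put $\Delta=\phi(\sum_i\e_ix_i)-\sum_i\e_i\phi(x_i)$. We claim that
\begin{equation}\label{eq:elp}
\big(\E\|\Delta\|^2\big)^{1/2}\leq\sqrt2\,l\,\Big(\sum_i\|x_i\|^2\Big)^{1/2}.
\end{equation}
This is clear for $l=0$. In general, split the indices into two sets of size at most $2^{l-1}$ and write $\Delta=\Delta'+\Delta''+R$, where $\Delta'$ and $\Delta''$ correspond to the two sets. These two variables are independent and odd in the signs, hence orthogonal in $L_2(\Ki)$. Quasilinearity gives $\E\|R\|^2\leq2\sum_i\|x_i\|^2$. So (\ref{eq:elp}) follows by induction.

\smallskip
{\em Step 2.} For any $x_1,\dots,x_m\in E$ there is a linear map $L$ such that
\begin{equation}\label{eq:ls}
\sum_i\|\phi(x_i)-Lx_i\|^2\leq A_m^2\sum_i\|x_i\|^2,\qquad\text{where } A_m=C\log(m+1)
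\end{equation}
and $C$ is absolute. Indeed, define linear maps on $\mathbb C^m$ by $Xe_i=x_i$, $Ye_i=\phi(x_i)$ and $W=(Y,X):\mathbb C^m\To\Ki\oplus_\phi E$. Let $P$ be the orthogonal projection onto $\ker X$. Since $Y(1-P)$ vanishes on $\ker X$, there is a linear $L$ with $LX=Y(1-P)$. The left-hand side of (\ref{eq:ls}) is then the squared Hilbert--Schmidt norm of $YP$. This equals $\E\|YPg\|^2$, where $g$ is a standard Gaussian vector in $\mathbb C^m$. Now
$$
(YPg,0)=WPg=\tfrac12\big(Wg-W(1-2P)g\big),
$$
and $(1-2P)g$ has the same law as $g$. By (\ref{eq:env}), $\E\|YPg\|^2\lesssim\E|Wg|^2$. Finally, $Wg$ has the same law as $\sum_i\e_i(\phi(g_ix_i),g_ix_i)$. Applying (\ref{eq:elp}) to the vectors $g_ix_i$, for fixed $g$, and then integrating in $g$, we get $\E|Wg|^2\lesssim\log^2(m+1)\sum_i\|x_i\|^2$.

\smallskip
{\em Step 3.} Put $A=A_{2n^2}$. Fix unit vectors $x_1,\dots,x_m$, with $m$ arbitrary. For $t\in\mathbb R^m_+$ and $h:E\To\Ki$ write $\|h\|_t^2=\sum_it_i\|h(x_i)\|^2$. We show that for each probability vector $\lambda$ there is a linear $L$ with $\|\phi-L\|_\lambda\leq4A$. Consider the polytope
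$$
\Pi=\Big\{t\in\mathbb R_+^m:\ \sum_it_i\langle\,\cdot\,,x_i\rangle x_i=\sum_i\lambda_i\langle\,\cdot\,,x_i\rangle x_i\Big\}.
$$
Taking traces, we see that it consists of probability vectors. It is defined by $n^2$ real equations, so its extreme points have at most $n^2$ nonzero entries. Also, if $h$ is linear, then $\|h\|_t$ is the same for all $t\in\Pi$.

Fix an extreme point $t^0$. Step 2, applied to the nonzero vectors $\sqrt{t^0_i}\,x_i$, gives $L$ with $\|\phi-L\|_{t^0}\leq A$. If $t$ is any other extreme point, Step 2 also gives $L'$ with $\|\phi-L'\|_{t^0+t}\leq\sqrt2A$. Hence
$$
\|\phi-L\|_t\leq\|\phi-L'\|_t+\|L'-L\|_{t^0}\leq\sqrt2A+(\sqrt2A+A)\leq4A.
$$
As $\|\phi-L\|_t^2$ is linear in $t$, the bound holds throughout $\Pi$, and in particular at $\lambda$.

\smallskip
{\em Step 4.} Take for $x_1,\dots,x_m$ a $\frac12$-net of the sphere. The set of those $v\in\mathbb R^m$ for which some linear $L$ satisfies $\|\phi(x_i)-Lx_i\|^2\leq v_i$ for all $i$ is convex. It must meet the open convex set $\{v:\max_iv_i<25A^2\}$. Otherwise, separation would give a probability vector $\lambda$ with $\|\phi-L\|_\lambda\geq5A$ for all $L$, against Step 3. So some $L$ satisfies $\|\phi(x_i)-Lx_i\|\leq5A$ for all $i$, and $\|\phi-L\|\leq10A+3$ by Lemma~\ref{lem:net}.
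\end{proof}

\section{The operators that lift}\label{sec:lift}

It is convenient to cut $\ell_2$ into blocks on which $\log j$ is roughly constant. For $k\geq0$ put
$$
n_k=2^{4^k},\qquad B_0=\{1,2\},\qquad B_{k+1}=\{j: n_k<j\leq n_{k+1}\},\qquad H_k=\ell_2(B_k).
$$
We write $\ell_2^0$ for the finitely supported sequences. For nonincreasing $s\geq0$ let
$$
\beta(s)=s_1+\sup_{a\geq0}\Bigg(\sum_{k=a}^{2^a}16^ks_{n_k}^2\Bigg)^{1/2}.
$$

\begin{lemma}\label{lem:disc}
$\beta(s)\asymp[s]$.
\end{lemma}

\begin{proof}
Since $\sum_{j\in B_k}\log(j+1)/j\asymp16^k$, we have, for $k\geq1$,
$$
16^ks_{n_k}^2\lesssim\sum_{j\in B_k}s_j^2\,\frac{\log(j+1)}j\lesssim16^{k-1}s_{n_{k-1}}^2.
$$
Both quantities in the statement dominate $s_1$ up to a constant, so finitely many values of $a$ and $n$ can be ignored. If $a\geq3$, then $B_a\cup\dots\cup B_{2^a}\subset[n,2^n]$ for $n=n_{a-1}$. This gives $\beta(s)\lesssim[s]$. Conversely, if $n\in B_a$ with $a\geq4$, then the integers in $[n,2^n]$ belong to $B_a\cup\dots\cup B_{4^a}$. Moreover $[a-1,4^a]\subset[b,2^b]\cup[2^b,2^{2^b}]$ for $b=a-1$. This gives $[s]\lesssim\beta(s)$.
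\end{proof}

We can now prove the sufficiency of our condition.

\begin{proposition}\label{prop:upper}
For every quasilinear map $\phi:\ell_2\To\Ki$ and every nonincreasing sequence $s\geq0$ with $\beta(s)<\infty$, one has $\delta(\phi\circ s_\bullet)\lesssim Q(\phi)\beta(s)$.
\end{proposition}

\begin{proof}
Assume $Q(\phi)\leq1$ and $\beta(s)\leq1$. Let $a_0=5$ and $a_{r+1}=2^{a_r}$, and group the blocks as follows:
$$
G_0=H_0\oplus\dots\oplus H_{a_0},\qquad G_r=\bigoplus_{a_{r-1}<k\leq a_r}H_k\quad(r\geq1).
$$
Let $\gamma_0=1$ and $\gamma_r=4^{-a_{r-1}}$ for $r\geq1$. The norm of $s_\bullet$ on $G_r$ is at most $\gamma_r$, because $s_1\leq1$ and $s_{n_k}\leq4^{-k}$ for all $k$.

\smallskip
{\em Step 1: lifting on each $G_r$.} For $k\geq1$, the restriction of $\phi\circ s_\bullet$ to $H_k$ has quasilinearity constant at most $s_{n_{k-1}}$. By Lemma~\ref{lem:log} there are linear maps $\Lambda_k$ such that $\|\phi(sx)-\Lambda_kx\|\lesssim4^{k-1}s_{n_{k-1}}\|x\|$ on $H_k$. Let $r\geq1$ and $x=\sum_kx_k\in G_r$, with $x_k\in H_k$. By (\ref{eq:zlin}) and the Cauchy--Schwarz inequality,
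$$
\Big\|\phi(sx)-\sum_k\Lambda_kx_k\Big\|\lesssim\sum_{a_{r-1}<k\leq a_r}4^{k-1}s_{n_{k-1}}\|x_k\|\leq\beta(s)\|x\|.
$$
On $G_0$, whose dimension is fixed, we use Lemma~\ref{lem:log} directly. Thus for each $r\geq0$ there is a linear map $L_r:G_r\To\Ki$ such that $\psi_r(x)=\phi(sx)-L_rx$ satisfies
$$
\|\psi_r\|\lesssim1,\qquad Q(\psi_r)\leq\gamma_r.
$$

\smallskip
{\em Step 2: locating the values of $\psi_r$.} Choose a $\frac12$-net $\mathcal N_r$ of the sphere of $G_r$ with at most $25^{\dim G_r}$ points. Let $P_r$ be the orthogonal projection of $\Ki$ onto the span of $\psi_0(\mathcal N_0)\cup\dots\cup\psi_r(\mathcal N_r)$, and let $P_r=0$ for $r<0$. These projections increase with $r$. The map $(1-P_r)\psi_r$ vanishes on $\mathcal N_r$, so Lemma~\ref{lem:net} gives
\begin{equation}\label{eq:high}
\|(1-P_r)\psi_r\|\leq3\gamma_r.
\end{equation}
Put $a=a_{r+1}\geq32$. Then $G_0\oplus\dots\oplus G_r$ has dimension $n_{a_r}=2^{a^2}$, and $a^2+3\leq 2^a$. Therefore
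$$
\operatorname{rank}P_r\leq25^{2^{a^2}}\leq 2^{2^{a^2+3}}\leq a_{r+4}.
$$
In particular $\operatorname{rank}P_{r-5}\leq a_{r-1}$ for $r\geq5$. By (\ref{eq:range}) there are linear maps $L_r':G_r\To\Ki$ with
\begin{equation}\label{eq:low}
\|P_{r-5}\psi_r-L_r'\|\lesssim\sqrt{a_{r-1}}\;4^{-a_{r-1}}\qquad(r\geq5).
\end{equation}
For $r<5$ we take $L_r'=0$.

\smallskip
{\em Step 3: gluing.} Write $x\in\ell_2^0$ as $x=\sum_rx_r$, now with $x_r\in G_r$, and put $Lx=\sum_r(L_r+L_r')x_r$. Then
\begin{align*}
\phi(sx)-Lx={}&\Big(\phi(sx)-\sum_r\phi(sx_r)\Big)+\sum_r(1-P_r)\psi_r(x_r)\\
&+\sum_r\big(P_{r-5}\psi_r(x_r)-L_r'x_r\big)+\sum_r(P_r-P_{r-5})\psi_r(x_r).
\end{align*}
The first three terms have norm $\lesssim\|x\|$, by (\ref{eq:zlin}), (\ref{eq:high}) and (\ref{eq:low}) respectively, since $\sum_r\gamma_r$ and $\sum_r\sqrt{a_r}\,4^{-a_r}$ converge. In the last term, the summands whose indices lie in a given class modulo $5$ are mutually orthogonal. Hence its norm is at most $5\sup_r\|\psi_r\|\,\|x\|\lesssim\|x\|$.

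So $x\longmapsto(Lx,sx)$ is an operator from $\ell_2^0$ to the complete space $\Ki\oplus_\phi\ell_2$, with norm $\lesssim1$. By (\ref{eq:env}) it extends to a lifting of $s_\bullet$ on $\ell_2$ with norm $\lesssim1$. The first component of this lifting is a linear map at distance $\lesssim1$ from $\phi\circ s_\bullet$.
\end{proof}

\section{A test for diagonal operators}\label{sec:test}

The maps of Kalton and Peck \cite{kp} multiply each coordinate of $x$ by a Lipschitz function of $\log(|x_i|/\|x\|)$. We use the same formula with two changes. The logarithm is truncated at both ends, and the basis is replaced by an exponentially large family of almost orthogonal vectors. We borrow that family from DeVore's construction of compressed sensing matrices \cite{dv}.

\begin{lemma}\label{lem:block}
Let $q\geq16$ be a power of $2$, let $M=q^{4q}$, and let $E$ be a Hilbert space of dimension at least $q^8$. There are unit vectors $u_1,\dots,u_M\in E$ and a homogeneous map $\vartheta:E\To\ell_2^0$ with the following properties:
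\begin{itemize}
\item[(a)] $\vartheta(u_i)=\frac12(\log q)\,e_i$ for all $i\leq M$.
\item[(b)] If $x,y\in E$, $d=\vartheta(x+y)-\vartheta(x)-\vartheta(y)$ and $\rho=\|x\|+\|y\|$, then
$$
\|d\|_1\leq10q\rho,\qquad\|d\|_2\leq4\rho,\qquad\|d\|_\infty\leq q^{-1/2}\rho.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathbb F$ be the field with $q^4$ elements and regard $\ell_2(\mathbb F\times\mathbb F)$ as a subspace of $E$. There are $M$ polynomials of degree less than $q$ over $\mathbb F$. Let $u_1,\dots,u_M$ be the indicator functions of their graphs, divided by $q^2$. Two different graphs share fewer than $q$ points, so $|\langle u_i,u_j\rangle|\leq q^{-3}$ for $i\neq j$. The Gram matrix of at most $q^3$ of these vectors thus has norm at most $2$. Hence
\begin{equation}\label{eq:bessel}
\sum_{i\in S}|\langle x,u_i\rangle|^2\leq2\|x\|^2\qquad(x\in E,\ |S|\leq q^3).
\end{equation}
It follows that $S(x)=\{i:|\langle x,u_i\rangle|>\|x\|/q\}$ has fewer than $2q^2$ elements, since a subset of that size would violate (\ref{eq:bessel}).

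Let $\theta(t)=\min\{\log^+(qt),\frac12\log q\}$ for $t\geq 0$. Put $\vartheta(0)=0$ and
$$
\vartheta(x)=\sum_{i=1}^M\langle x,u_i\rangle\;\theta\bigg(\frac{|\langle x,u_i\rangle|}{\|x\|}\bigg)\,e_i\qquad(x\neq0).
$$
This map is homogeneous, $\vartheta(x)$ is supported in $S(x)$, and (a) holds.

To prove (b), assume $\rho>0$. Let $w_1=x$, $w_2=y$, $w_3=-x-y$ and $\alpha_{\nu i}=\langle w_\nu,u_i\rangle$. The vector $d$ is supported in $S=S(w_1)\cup S(w_2)\cup S(w_3)$, and $|S|\leq6q^2\leq q^3$. Since $\alpha_{1i}+\alpha_{2i}+\alpha_{3i}=0$, we have, for any choice of numbers $c_i$,
\begin{equation}\label{eq:defect}
-d_i=\sum_{\nu=1}^3\alpha_{\nu i}\bigg(\theta\Big(\frac{|\alpha_{\nu i}|}{\|w_\nu\|}\Big)-c_i\bigg).
\end{equation}
Here and below, terms with $\alpha_{\nu i}=0$ are omitted. We shall use repeatedly that $t\log(b/t)\leq b/e$ for $b,t>0$.

First take $c_i=\frac12\log q$. As $0\leq\frac12\log q-\theta(t)\leq\log^+(q^{-1/2}/t)$, the $\nu$-th term in (\ref{eq:defect}) has modulus at most $q^{-1/2}\|w_\nu\|/e$. Hence $\|d\|_\infty\leq2q^{-1/2}\rho/e\leq q^{-1/2}\rho$.

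Next take $c_i=\theta(m_i/\rho)$, where $m_i=|\alpha_{1i}|+|\alpha_{2i}|$. We have $|\theta(t)-\theta(t')|\leq|\log(t/t')|$, as well as $|\alpha_{\nu i}|\leq m_i$ and $\|w_\nu\|\leq\rho$. So the $\nu$-th term in (\ref{eq:defect}) has modulus at most
$$
|\alpha_{\nu i}|\log\frac{m_i}{|\alpha_{\nu i}|}+|\alpha_{\nu i}|\log\frac{\rho}{\|w_\nu\|}\leq\frac{m_i}e+|\alpha_{\nu i}|\log\frac{\rho}{\|w_\nu\|}.
$$
By (\ref{eq:bessel}), each of the last two summands has norm at most $\sqrt2\rho/e$ in $\ell_2(S)$. Thus $\|d\|_2\leq6\sqrt2\rho/e\leq4\rho$. Finally, $\|d\|_1\leq|S|^{1/2}\|d\|_2\leq10q\rho$.
\end{proof}

By (a), these maps take their large values along the same vectors $e_i$ whatever $q$ is. By (b), their defects of additivity are almost orthogonal when the parameters $q$ are far apart. So we can add them up {\em inside a single copy of $\ell_2$}.

For $k\geq5$ put $q_k=n_{k-2}$. Then $q_{k+1}=q_k^4$ and $\dim H_k=q_k^{16}-q_k^4\geq q_k^8$. Let $M_k$, $(u_{k,i})_{i\leq M_k}$ and $\vartheta_k:H_k\To\ell_2^0$ be given by Lemma~\ref{lem:block} with $q=q_k$. For $x=\sum_kx_k\in\ell_2^0$, with $x_k\in H_k$, define
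$$
\Theta(x)=\sum_{k\geq5}\vartheta_k(x_k).
$$

\begin{lemma}
The map $\Theta:\ell_2^0\To\ell_2$ is quasilinear, with $Q(\Theta)\leq5$.
\end{lemma}

\begin{proof}
Given $x,y\in\ell_2^0$, let $d_k=\vartheta_k(x_k+y_k)-\vartheta_k(x_k)-\vartheta_k(y_k)$, $\rho_k=\|x_k\|+\|y_k\|$ and $\rho=\|x\|+\|y\|$. Then $\sum_k\rho_k^2\leq\rho^2$. For $5\leq k<l$,
$$
|\langle d_k,d_l\rangle|\leq\|d_k\|_1\|d_l\|_\infty\leq10\,q_kq_l^{-1/2}\rho^2\leq10\rho^2/q_{l-1}.
$$
Since $q_5=2^{64}$, we conclude that
$$
\Big\|\sum_kd_k\Big\|^2\leq16\sum_k\rho_k^2+20\rho^2\sum_{l\geq6}\frac l{q_{l-1}}\leq25\rho^2.\qedhere
$$
\end{proof}

A quasilinear map from a dense subspace of a Banach space into a Banach space has a quasilinear extension to the whole space \cite[Theorem 3.1]{kp}. We fix such an extension of $\Theta$ to $\ell_2$ and keep the same name for it.

\begin{proposition}\label{prop:lower}
Every nonincreasing sequence $s\geq0$ satisfies $\beta(s)\lesssim s_1+\delta(\Theta\circ s_\bullet)$.
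\end{proposition}

\begin{proof}
Fix $a\geq0$ and put $b=2^a$ and $\sigma^2=\sum_{k=a}^b16^ks_{n_k}^2$. If $a\leq4$, then $\sigma\lesssim s_1$. So assume $a\geq5$ and $\sigma>0$.

Let $E=H_a\oplus\dots\oplus H_b$. Since $q_a=2^{4^{a-2}}\geq4^b$, we have
$$
M_a=q_a^{4q_a}\geq2^{2q_a}\geq 2^{4^b+1}=2n_b\geq2\dim E.
$$
For $i\leq M_a$ the vectors $u_{k,i}$ are defined for all $k\geq a$. As $s_j\geq s_{n_k}$ on $B_k$, there is $z_i\in E$ such that
$$
sz_i=\frac1\sigma\sum_{k=a}^b4^ks_{n_k}^2u_{k,i},\qquad\|z_i\|^2\leq\frac1{\sigma^2}\sum_{k=a}^b16^ks_{n_k}^2=1.
$$
Now $\frac12\log q_k=c\,4^k$ with $c=(\log2)/32$. So Lemma~\ref{lem:block}(a) gives
$$
\Theta(sz_i)=\frac c\sigma\sum_{k=a}^b16^ks_{n_k}^2\,e_i=c\,\sigma e_i\qquad(i\leq M_a).
$$
Let $L:\ell_2\To\ell_2$ be any linear map and let $P$ be the orthogonal projection onto $L(E)$. Since $\sum_i\|Pe_i\|^2\leq\dim E\leq M_a/2$, some $i\leq M_a$ has $\|Pe_i\|^2\leq\frac12$. For this $i$,
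$$
\|\Theta\circ s_\bullet-L\|\geq\|c\,\sigma e_i-Lz_i\|\geq c\,\sigma\|(1-P)e_i\|\geq c\,\sigma/\sqrt2.
$$
Hence $\sigma\lesssim\delta(\Theta\circ s_\bullet)$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Identify $\Hi$ with $\ell_2$ and let $s=s(f)$. If $f$ is not compact, then $\inf_js_j>0$ and $[s]=\infty$. In this case (c) fails by Proposition~\ref{prop:lower}, while (b) and (a) fail because liftable operators are compact.

If $f$ is compact, its Schmidt expansion provides contractions $u,v$ with $f=us_\bullet v$ and $s_\bullet=u^*fv^*$. Composing $\phi$ with a contraction does not increase $Q(\phi)$. Hence $\|f\|_{\mathcal L}=\|s_\bullet\|_{\mathcal L}$, and $f$ is liftable if and only if $s_\bullet$ is. This gives (a)$\implies$(b)$\implies$(c). Lemma~\ref{lem:disc} and Propositions~\ref{prop:lower} and \ref{prop:upper} yield
$$
[s]\lesssim s_1+\delta(\Theta\circ s_\bullet)\lesssim\|s_\bullet\|_{\mathcal L}\lesssim[s].
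$$
This proves (c)$\implies$(d)$\implies$(a), together with the final assertion.
\end{proof}

\section{The size of the ideal}\label{sec:size}

We return to the questions listed in the first section. The Theorem already says that liftable operators are uniformly liftable. Recall that the Macaev ideal is defined by the condition $\sum_js_j/j<\infty$.

\begin{corollary}
$\LH$ admits a complete ideal norm equivalent to $\|\cdot\|_{\mathcal L}$, and it contains the Macaev ideal.
\end{corollary}

\begin{proof}
The weights $w_j=\log(j+1)/j$ decrease. So
$$
N(f)=\sup_{n\geq1}\Bigg(\sum_{j=1}^{2^n}s_j(f)^2\,w_{\max(j,n)}\Bigg)^{1/2}
$$
is a supremum of Lorentz ideal norms, and hence an ideal norm on the set where it is finite. Write $s=s(f)$. By Lemma~\ref{lem:disc}, $s_j\log(j+1)\lesssim[s]$, so that $w_n\sum_{j<n}s_j^2\lesssim[s]^2$. Therefore $N(f)\asymp[s]\asymp\|f\|_{\mathcal L}$. Completeness follows because $\|f\|\lesssim N(f)$ and $N$ is lower semicontinuous for the operator norm.

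Finally, $s_j\log(j+1)\lesssim\sum_{i\leq j}s_i/i$ by monotonicity, whence $[s]\lesssim\sum_js_j/j$.
\end{proof}

The next result shows that the necessary condition found in \cite{cg} is not sufficient, although it cannot be replaced by any faster rate. In particular, no condition of the form $s_j=O(\gamma_j)$ describes $\LH$.

\begin{corollary}\label{cor:rates}
\begin{itemize}
\item[(a)] Let $\alpha\geq0$. An operator with $s_j=(\log j)^{-1}(\log\log j)^{-\alpha}$ for large $j$ is liftable if and only if $\alpha>\frac12$.
\item[(b)] If $(\gamma_j)$ is positive and nonincreasing and $\liminf_j\gamma_j\log j=0$, then there is a liftable operator whose singular numbers are not $O(\gamma_j)$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Here $16^ks_{n_k}^2$ is of the order of $k^{-2\alpha}$, and the sums $\sum_{k=a}^{2^a}k^{-2\alpha}$ are bounded exactly when $2\alpha>1$.

(b) Choose integers $k_i$ with $k_{i+1}>2^{k_i}$ and $4^{k_i}\gamma_{n_{k_i}}\To0$. Put $s_j=4^{-k_i}$, where $i$ is the least index with $j\leq n_{k_i}$. Then $s$ is not $O(\gamma_j)$. On the other hand, $16^ks_{n_k}^2=16^{k-k_i}$ for $k_{i-1}<k\leq k_i$, and each interval $[a,2^a]$ contains at most one $k_i$. So $\beta(s)<\infty$.
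\end{proof}

Thus the diagonal operator with entries $1/\log(j+1)$, which lifts through every centralizer on $\ell_2$ by \cite[Proposition 2]{cg}, does not lift to $\ell_2\oplus_\Theta\ell_2$. Centralizers are not enough to detect liftability, even for diagonal operators.

There remains the question of a single test. Condition (c) of the Theorem provides one, as long as the operator is first put in decreasing diagonal form. This proviso cannot be removed. The reason is essentially the known fact that quotient maps on B-convex spaces are never super strictly singular; see \cite{ccfm}.

\begin{proposition}
Given a twisted Hilbert space $(\ref{eq:ths})$ and a sequence $0<\gamma_j\leq1$ tending to zero, there is a compact operator $f$ on $\Hi$ which lifts to $\Ti$ and satisfies $s_j(f)\geq\gamma_j$ for all $j$. In particular, some operator that lifts to $\Ti$ is not liftable.
\end{proposition}

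\begin{proof}
The space $\Ti$ is superreflexive \cite{elp}, so its dual $\Ti'$ is B-convex. By results of Pisier \cite{p} and of Figiel and Tomczak-Jaegermann \cite{ft}, every B-convex space $X$ has the following property: there is $C$ such that each infinite-dimensional subspace of $X$ contains, for every $n$, an $n$-dimensional subspace which is the range of a projection on $X$ of norm at most $C$.

Apply this to the subspace $\pi'(\Hi')$ of $\Ti'$. Let $R$ be the projection so obtained and put $S=(\pi')^{-1}R:\Ti'\To\Hi'$. Then $S\pi'$ is a projection of rank $n$, and so is its adjoint $\pi S'$, which acts on $\Hi$. If $P$ is the orthogonal projection onto the range of $\pi S'$, then $S'P$ is a lifting of $P$, with norm bounded independently of $n$.

We can therefore choose orthogonal projections $P_k$ of finite rank, having uniformly bounded liftings, such that $\operatorname{rank}P_k\geq j$ whenever $\gamma_j>2^{-k}$. The compact operator $f=\sum_{k\geq1}2^{1-k}P_k$ lifts to $\Ti$. If $2^{-k}<\gamma_j\leq2^{1-k}$, then $f\geq2^{1-k}P_k$ gives $s_j(f)\geq\gamma_j$. For the last assertion take $\gamma_j=1/\log(j+2)$ and apply the Theorem.
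\end{proof}

In short, the first and third questions have affirmative answers and the second has a negative one. The answer to the fourth is affirmative for decreasing diagonal operators and negative for arbitrary operators.

\end{document}
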